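\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hilbert's 17th Problem for matrices]
{Hilbert's 17th Problem for matrices \\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12D15, 11E25, 15A63}
\keywords{Hilbert's 17th problem, symmetric matrix, sums of squares, real field, Schur complement}

\begin{abstract}
A theorem of Gondard--Ribenboim and Procesi--Schacher says that an everywhere positive semidefinite matrix of real polynomials is a sum of squares of symmetric matrices of rational functions. We deduce it from the scalar case in a few lines: completing the square splits off a symmetric matrix of rank one, and such a matrix is a scalar multiple of its own square. The argument is constructive, works over every real field, and uses no orderings, field extensions or eigenvalues.
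\end{abstract}

\maketitle

The aim of this note is to obtain the following theorem from its scalar case by Gaussian elimination. As usual, a real symmetric matrix $M$ is called \textit{positive semidefinite} when $u^TMu\geq 0$ for every real vector $u$.

\begin{theorem}\label{main}
Suppose that a symmetric matrix $A$ over $\mathbb R[x_1,\ldots,x_m]$ is positive semidefinite at every point of $\mathbb R^m$. Then $A=X_1^2+\cdots+X_r^2$ for some symmetric matrices $X_i$ over $\mathbb R(x_1,\ldots,x_m)$.
\end{theorem}

The scalar case, which we take as given, is Artin's solution \cite{Artin} of Hilbert's 17th Problem.

\begin{theorem}[Artin]\label{artin}
Every polynomial in $\mathbb R[x_1,\ldots,x_m]$ that takes no negative value on $\mathbb R^m$ is a sum of squares in $\mathbb R(x_1,\ldots,x_m)$.
\end{theorem}

Theorem \ref{main} is due to Gondard and Ribenboim \cite{GR} and to Procesi and Schacher \cite{PS}. The simplest earlier proof known to us is that of Hillar and Nie \cite{HN}. They show that the coefficients of the minimal polynomial of $A$ are, up to alternating signs, sums of squares, and then solve the minimal equation for $A$. The first step rests on three substantial results: the Artin--Schreier description of sums of squares by orderings, the existence of real closures, and the spectral theorem over real closed fields. We need none of them.

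There is also a well-known short argument that diagonalizes $A$ by congruence; see \cite[\S4.4]{Sch}, \cite[Theorem 3]{KS} and, for a recent mention, \cite{JKV}. Its conclusion is weaker: it gives $A=\sum X_i^TX_i$, where the $X_i$ need not be symmetric. Our elimination step is the classical one behind that argument, namely Lagrange's completion of the square. What we add is Lemma \ref{rankone}, which makes this step produce symmetric squares directly. The identity in the lemma is the familiar fact that $vv^T/v^Tv$ is a projection, but we have not seen it applied to this problem.

For a field $F$, let $\Sigma$ denote the set of sums of squares in $F$. It is closed under sums and products, and also under quotients, since $s/t=st\,(1/t)^2$. The field is \textit{real} if $-1\notin\Sigma$. In that case a sum of squares vanishes only when all of its terms do, for otherwise we could divide by a nonzero term. If $J$ is a set of indices, $A[J]$ denotes the submatrix of $A$ with rows and columns in $J$, and the elements $\det A[J]$ are the \textit{principal minors} of $A$. We prove the theorem in the general form given in \cite[Theorem 3]{HN}.

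\begin{theorem}\label{general}
Over a real field $F$, every symmetric matrix $A\in F^{n\times n}$ whose principal minors lie in $\Sigma$ is a sum of squares of symmetric matrices in $F^{n\times n}$.
\end{theorem}

Theorem \ref{main} follows by taking the real field $F=\mathbb R(x_1,\ldots,x_m)$. Indeed, a positive semidefinite real matrix has nonnegative principal minors, so those of $A$ are nonnegative polynomials, and Theorem \ref{artin} puts them in $\Sigma$.

We treat matrices of rank one first.

\begin{lemma}\label{rankone}
Let $F$ be a real field, and let $v\in F^n$ and $a\in\Sigma$ be nonzero. Then $vv^T/a$ is a sum of squares of symmetric matrices in $F^{n\times n}$.
\end{lemma}

\begin{proof}
The element $s=a\,v^Tv$ is a nonzero sum of squares, say $s=\sum_i f_i^2$. Since $(vv^T)^2=(v^Tv)\,vv^T$, we have
\[
\frac{vv^T}{a}=\frac{(vv^T)^2}{s}=\sum_i\left(\frac{f_i}{s}\,vv^T\right)^2. \qedhere
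\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We use induction on $n$, the case $n=1$ being the hypothesis. Write
\[
A=\begin{bmatrix} a & b^T\\ b & C\end{bmatrix},\qquad
v=\begin{bmatrix} a\\ b\end{bmatrix},\qquad a\in\Sigma.
\]
If $a=0$, then each $-b_i^2$ is a principal minor of $A$, so $b=0$ because $-1\notin\Sigma$. We then apply the induction hypothesis to $C$ and border the resulting matrices with zeros. If $a\neq0$, then
\begin{equation}\label{step}
A=\frac{vv^T}{a}+\begin{bmatrix}0&0\\0&S\end{bmatrix},
\qquad S=C-\frac{bb^T}{a}.
\end{equation}
Index $S$ by $2,\ldots,n$, and let $J\subseteq\{2,\ldots,n\}$. Subtracting multiples of the first row of $A[\{1\}\cup J]$ from the other rows gives $\det A[\{1\}\cup J]=a\det S[J]$, so $\det S[J]\in\Sigma$. Thus the induction hypothesis handles the second summand in \eqref{step}, and Lemma \ref{rankone} handles the first.
\end{proof}

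This completes the proof of Theorems \ref{main} and \ref{general}. Given sums of squares for the principal minors, it produces the symmetric matrices by field operations alone. When the leading minors $d_k=\det A[\{1,\ldots,k\}]$ are all nonzero, the result has a closed form. Put $d_0=1$, and let the $i$th entry of $w_k\in F^n$ be the determinant formed from rows $1,\ldots,k-1,i$ and columns $1,\ldots,k$ of $A$. By the same row operations, the $k$th step has $a=d_k/d_{k-1}$ and, after padding with zeros, $v=w_k/d_{k-1}$. We obtain a variant of Jacobi's formula for quadratic forms:
\begin{equation}\label{closed}
A=\sum_{k=1}^n\frac{(w_kw_k^T)^2}{d_{k-1}\,d_k\;w_k^Tw_k}.
\end{equation}

It is noted in \cite{PS,HN} that the symmetric matrices can even be chosen to commute. Those above need not commute, but this refinement also has a short proof without orderings or real closures. The separation of even and odd powers below is the idea of Hillar and Nie. We apply it to the characteristic polynomial instead of the minimal one, so that the coefficients lie in $\Sigma$ directly by hypothesis.

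\begin{theorem}\label{commuting}
A matrix $A$ as in Theorem \ref{general} is a sum of squares in the commutative ring $F[A]$, all of whose elements are symmetric.
\end{theorem}

\begin{proof}
Write $\det(tI+A)=t^kg(t)$, where $g(t)=c_0+c_1t+\cdots$ and $c_0\neq0$. Each $c_i$ is $1$ or a sum of principal minors of $A$, so
\[
P=c_0I+c_2A^2+c_4A^4+\cdots\quad\text{and}\quad Q=c_1A^2+c_3A^4+\cdots
\]
are sums of squares in $F[A]$. The Cayley--Hamilton theorem gives $A^kg(-A)=0$, so the symmetric matrix $N=AP-Q=A\,g(-A)$ is nilpotent. A symmetric $X$ with $X^2=0$ is zero, because $\operatorname{tr}X^2$ is the sum of the squares of its entries. Descending through the powers $N^{2^j}$, we get $N=0$.

For $0\neq u\in F^n$, the terms of $u^TPu=\sum_i c_{2i}(A^iu)^T(A^iu)$ lie in $\Sigma$ and the first is nonzero, so $Pu\neq0$. Hence $P$ is invertible, and $P^{-1}$, being a polynomial in $P$, lies in $F[A]$. Therefore $A=PQ\,(P^{-1})^2$ is a sum of squares in $F[A]$.
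\end{proof}

For comparison, we finish by running the proof of Theorem \ref{general} on the two matrices treated in \cite{HN}.

\begin{example}
Let
\[
A=\begin{bmatrix}1&xy\\ xy&1+x^4y^2+x^2y^4\end{bmatrix},\qquad
V=vv^T=\begin{bmatrix}1&xy\\ xy&x^2y^2\end{bmatrix}.
\]
Here $a=1$ and $s=1+(xy)^2$, so a single step gives
\[
A=\left(\frac{V}{1+x^2y^2}\right)^2+\left(\frac{xy\,V}{1+x^2y^2}\right)^2
+\det(A)\begin{bmatrix}0&0\\0&1\end{bmatrix}^2.
\]
The remaining scalar problem is solved by the identity
\[
(1+x^2)\det(A)=(1-x^2y^2)^2+x^2+(xy)^2+(xy^2)^2+(x^3y)^2.
\]
\end{example}

\begin{example}
The leading minors of Choi's matrix
\[
A=\begin{bmatrix}
x^2+2z^2&-xy&-xz\\
-xy&y^2+2x^2&-yz\\
-xz&-yz&z^2+2y^2
\end{bmatrix}
\]
are visibly sums of squares:
\begin{gather*}
d_1=x^2+2z^2,\qquad d_2=2x^4+4x^2z^2+2y^2z^2,\\
d_3=4(x^4y^2+y^4z^2+z^4x^2+x^2y^2z^2).
\end{gather*}
Hence so are the three denominators in \eqref{closed}, which holds with
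\[
w_1=\begin{bmatrix}d_1\\-xy\\-xz\end{bmatrix},\qquad
w_2=\begin{bmatrix}0\\d_2\\-2yz(x^2+z^2)\end{bmatrix},\qquad
w_3=\begin{bmatrix}0\\0\\d_3\end{bmatrix}.
\]
Unlike the representation in \cite{HN}, this one involves no matrix inverse.
\end{example}

\end{document}
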